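\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tourn}[1]{\vec{T}_{#1}}
\newcommand{\cF}{\mathcal F}

\title[A dichotomy for compressibility]
  {A Dichotomy for Compressibility under Forbidden Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The compressibility of an acyclic oriented graph $H$ is the least $n$ for
which all $n$-vertex tournaments contain a homomorphic image of $H$.  Given
a finite family $\cF$ of oriented graphs, let $\tau_\cF(p)$ be the largest
compressibility of an $\cF$-free acyclic oriented graph whose directed
paths have at most $p$ vertices.  We prove that every such family satisfies
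\[
  \tau_\cF(p)\le2^{O(\log^3p)}
  \qquad\text{or}\qquad
  \tau_\cF(p)=2^{\Theta(p)},
\]
and we determine which alternative holds.  The first occurs exactly when
each of two explicit sequences of oriented graphs contains a forest
from $\cF$.  A forbidden graph giving a polynomial bound was known to be a
forest, and all four-vertex trees were known to give one.  We show that
five-vertex trees already give exponential growth, and also growth
$2^{(\log p)^{2-o(1)}}$.  We confine the forests that can give a polynomial
bound to those whose components are subcubic or are arborescences branching
at even distances.  Along the way we bound the compressibility of graphs of
bounded degeneracy by $2^{O(\log^2p)}$, which is best possible up to a
factor $\log\log p$ in the exponent.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and logarithms have base two.  An \emph{oriented graph}
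$H$ is an orientation of a simple graph $U(H)$.  We write $H\to T$ if there
is a homomorphism from $H$ to $T$.  For a nonempty acyclic $H$, the
\emph{compressibility} $\tau(H)$ is the smallest $n$ such that $H\to T$ for
all tournaments $T$ on $n$ vertices.  It takes the place of the chromatic
number in the oriented Erd\H{o}s--Stone theorem of
Valadkhan~\cite{Valadkhan}.  If $p(H)$ is the largest order of a directed
path in $H$, then $H$ maps to the transitive tournament $\tourn{p(H)}$, and
\begin{equation}\label{eq:trivial}
  p(H)\le\tau(H)\le2^{p(H)-1}.
\end{equation}

Let $\cF$ be a finite family of oriented graphs, each with at least one
arc.  A graph is \emph{$\cF$-free} if it has no subgraph, induced or not,
isomorphic to a member of $\cF$.  Put
\[
  \tau_\cF(p):=\max\{\tau(H):H\text{ is nonempty, acyclic and
  $\cF$-free},\ p(H)\le p\},
\]
and write $\tau_F$ when $\cF=\{F\}$.  Grzesik, Jaworska, Kielak, Novik, and
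\'Slusarczyk~\cite{GJKNS} asked for which $F$ the function $\tau_F$ is
bounded by a polynomial.  They proved such a bound for graphs of outdegree
at most two.  For every fixed outdegree, a quasi-polynomial bound follows
from the method of Fox, He, and Wigderson~\cite{FHW};
see~\cite[Section~3]{GJKNS}.  Lyu~\cite{Lyu} showed that $\tau_F$ is
exponential whenever $U(F)$ has a cycle, that it is polynomial for every
oriented tree on four vertices, and asked what happens for larger forests.

We determine for every finite family whether the growth is exponential, and
we show that it is at most quasi-polynomial when it is not.  Two
constructions are responsible for all exponential growth.

The \emph{ladder} $L_n$ has vertices $x_1,y_1,\ldots,x_n,y_n$ and arcs
\[
  x_i\to y_i\quad(1\le i\le n),
  \qquad
  y_i\to x_j\quad(1\le i<j\le n).
\]
Let $S_n$ be obtained from $\tourn n$ by subdividing each arc once, and call
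the original vertices \emph{branch vertices}.  The \emph{join} $J_n$
consists of two disjoint copies of $S_n$, with an arc from each branch vertex
of the first to each branch vertex of the second.  An oriented forest is a
\emph{ladder forest} if it is a subgraph of some $L_n$, and a \emph{join
forest} if it is a subgraph of some $J_n$.

\begin{theorem}\label{thm:main}
If $\cF$ contains a ladder forest and a join forest, possibly the same
one, then
\[
  \tau_\cF(p)\le2^{O(\log^3p)}.
\]
Otherwise, $2^{p/8-1}\le\tau_\cF(p)\le2^{p-1}$ for all $p\ge8$.
\end{theorem}

The ladder forests turn out to be the $1$-almost antidirected forests, which
Buci\'c, Janzer, and Sudakov~\cite{BJS} introduced in the different setting
of counting orientations; see Lemma~\ref{lem:forests}.  For stars and paths
the criterion is particularly simple.  A \emph{block} of an oriented path is
a maximal directed subpath, and it is \emph{internal} if it is neither the
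first nor the last block.

\begin{corollary}\label{cor:stars-paths}
An oriented star $F$ has exponential $\tau_F$ if and only if its center has
indegree and outdegree at least two.  An oriented path $F$ has exponential
$\tau_F$ if and only if some internal block has an even number of arcs.
\end{corollary}

Thus the four-vertex theorem of~\cite{Lyu} does not extend to five vertices,
even for stars or paths.

The first bound in Theorem~\ref{thm:main} cannot be made polynomial.  An
\emph{out-tree} is an oriented tree with all indegrees at most one.  An
\emph{even arborescence} is an out-tree whose vertices of outdegree at least
two are pairwise at even distance, or the reverse of such a tree.  Call an
oriented tree \emph{narrow} if one side of its bipartition has indegrees at
most two and outdegrees at most one, while the other has indegrees at most
one and outdegrees at most two.  Narrow trees are subcubic.

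\begin{theorem}\label{thm:polynomial}
Let $F$ be an oriented graph with at least one arc.
\begin{enumerate}
\item If some component of $F$ is neither an even arborescence nor a narrow
tree, then $\tau_F(p)\ge2^{\Omega(\log^2p/\log\log p)}$.
\item There is a tournament $Q$ to which all $F$-free acyclic oriented graphs
map if and only if every component of $F$ is an even arborescence.
\end{enumerate}
\end{theorem}

In case~(2), $\tau_F$ is polynomial as soon as $Q$ has the Erd\H{o}s--Hajnal
property, that is, as soon as $Q$-free tournaments have transitive
subtournaments of polynomial order.  We do not decide polynomial boundedness
for even arborescences or narrow trees in general.  Part~(1) shows that no
other tree remains a candidate.  It rests on a construction of Brada\v{c},
Morawski, Sudakov, and Wigderson~\cite{BMSW} for oriented Ramsey numbers.

The upper bound in Theorem~\ref{thm:main} uses the next result.  The graph
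$G$ in it may have directed cycles, and its order is unrestricted.

\begin{theorem}\label{thm:embedding}
For each $d\ge1$ there is a constant $C_d$ with the following property.  Let
$p\ge2$, let $G$ be an oriented graph, and let $A$ be a set of $t\ge0$ of its
vertices.  Suppose that $G-A$ is acyclic, has no directed path on more than
$p$ vertices, and has a $d$-degenerate underlying graph.  Then every
tournament $T$ of order at least $2^{C_d(t+1)\log^2p}$ contains $\tourn p$ or
satisfies $G\to T$.
\end{theorem}

Taking $t=0$ extends the quasi-polynomial bound for bounded outdegree to
bounded degeneracy.  It also fixes the growth rate almost exactly for an
infinite family of trees.  A tree is \emph{antidirected} if each of its
vertices is a source or a sink.

\begin{corollary}\label{cor:antidirected}
If $F$ is an antidirected tree that is neither a star nor a path, then
\[
  2^{\Omega(\log^2p/\log\log p)}\le\tau_F(p)\le2^{O(\log^2p)}.
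\]
\end{corollary}

The smallest such trees have five vertices.

Graphs excluding a forest can be very dense, so
Theorem~\ref{thm:embedding} does not apply to them directly.  The main step
is structural.  Excluding a join forest splits the graph into a part of
bounded degeneracy and boundedly many classes within which two-arc paths are
scarce.  Excluding a ladder forest then allows us to collapse those classes
to $O(\log p)$ vertices, at the price of creating directed cycles.
Section~\ref{sec:exponential} gives the exponential examples,
Section~\ref{sec:embedding} proves Theorem~\ref{thm:embedding}, and
Section~\ref{sec:structure} carries out the structural step.
Theorem~\ref{thm:polynomial} is proved in Section~\ref{sec:polynomial}.

\section{Preliminaries}

In an acyclic oriented graph, the \emph{rank} $h(v)$ is the largest order of
a directed path ending at $v$.  It increases along every arc.  Two vertices
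are \emph{linked} if they are the ends of a directed path with one or two
arcs.  Linked vertices have different images under any homomorphism to an
oriented graph.  A \emph{$2$-path} is a directed path with two arcs.

We extend the two constructions to an arbitrary oriented graph $D$.  The
graph $L(D)$ has an arc $x_v\to y_v$ for each $v\in V(D)$ and an arc
$y_u\to x_v$ for each arc $uv$ of $D$.  If $D$ is equipped with a vertex
partition $(B,C)$ having no arc from $C$ to $B$, then $J(D)$ is obtained by
subdividing once each arc inside $B$ and each arc inside $C$.  Thus
$L_n=L(\tourn n)$, and $J_n=J(\tourn{2n})$ with $B$ the first half.

\begin{lemma}\label{lem:forests}
Let $F$ be an oriented forest.
\begin{enumerate}
\item If $F\subseteq L(D)$ for some $D$, then $F$ has a bipartition $(X,Y)$
with outdegrees at most one in $X$ and indegrees at most one in $Y$.  If $F$
has such a bipartition, then $F\subseteq L(D')$ for an oriented forest $D'$,
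and $F$ is a ladder forest.
\item If $F\subseteq J(D)$ for some $D$, then $F\subseteq J(D')$ for an
oriented forest $D'$, and $F$ is a join forest.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices $x_v$ and $y_v$ give the bipartition in~(1).  Given such a
bipartition, the arcs from $X$ to $Y$ form a matching.  Contracting them
produces an oriented forest $D'$ with $F\subseteq L(D')$.  As $D'$ is
acyclic, it lies in some $\tourn n$.

For~(2), attach new leaves to $F$, in the appropriate part, until each
subdividing vertex has one in-neighbor and one out-neighbor.  Suppressing the
subdividing vertices gives an oriented forest $D'$ with a partition $(B,C)$
such that $F\subseteq J(D')$.  It has a topological order in which $B$ comes
first, so $J(D')\subseteq J_n$ for large $n$.
\end{proof}

A coloring of an oriented graph is \emph{oriented} if identifying each color
class to one vertex creates neither a loop nor two opposite arcs.  Every
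refinement of an oriented coloring is oriented.  The following observation is
well known.

\begin{lemma}\label{lem:oriented}
If $c$ gives different colors to linked vertices, then
$v\mapsto(c(v),c(N^+(v)))$ is an oriented coloring.
\end{lemma}

\begin{proof}
Adjacent vertices have different colors.  Suppose that $u\to v$ and
$v'\to u'$, where $u,u'$ have the same new color and so do $v,v'$.  Then $u'$
has an out-neighbor $v''$ with $c(v'')=c(v)=c(v')$, although $v'$ and $v''$
are linked.
\end{proof}

We also use Burr's theorem~\cite{Burr} in the following form: an oriented
graph of chromatic number at least $k^2$ contains every oriented tree, and
hence every oriented forest, on at most $k$ vertices.

\section{Exponential constructions}\label{sec:exponential}

\begin{lemma}\label{lem:biclique}
For every $n\ge2$ there is a tournament $T$ on $\lfloor2^{n/2}\rfloor$
vertices such that $L_{2n}\nrightarrow T$ and $J_n\nrightarrow T$.
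\end{lemma}

\begin{proof}
Put $N=\lfloor2^{n/2}\rfloor$.  Since $\binom Nn^22^{-n^2}<1$, a random
tournament on $N$ vertices has, with positive probability, no two disjoint
$n$-sets with all arcs going from the first to the second.  Let $T$ be such a
tournament.

In $L_{2n}$, the paths $y_i\to x_j\to y_j$ link $y_1,\ldots,y_n$ pairwise,
and the paths $x_i\to y_i\to x_j$ link $x_{n+1},\ldots,x_{2n}$ pairwise.  All
arcs from the first set to the second are present.  Their images under a
homomorphism would therefore be two sets of the excluded kind.  In $J_n$, the
same argument applies to the two sets of branch vertices.
\end{proof}

To avoid the members of $\cF$ that contain cycles, we use the standard sparse
incomparability argument; compare~\cite{Kun} and its application
in~\cite{Lyu}.  We include a proof of the version we need.

\begin{lemma}\label{lem:girth}
For all positive integers $r,q,g$ there are an oriented graph $D$ of
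underlying girth greater than $g$ and a homomorphism $\pi\colon D\to\tourn r$
with the following property.  For every $q$-coloring $f$ of $V(D)$ there are
colors $c_1,\ldots,c_r$ such that, whenever $i<j$, some arc $uv$ has
\[
  \pi(u)=i,\qquad\pi(v)=j,\qquad f(u)=c_i,\qquad f(v)=c_j.
\]
\end{lemma}

\begin{proof}
Take disjoint sets $V_1,\ldots,V_r$ of a large order $M$.  For $i<j$, insert
each arc from $V_i$ to $V_j$ independently with probability
$M^{-1+1/(2g)}$.  The expected number of underlying cycles of length at most
$g$ is $O(M^{1/2})$.  Two given subsets of different parts, each of order at
least $M/q$, are joined by fewer than $M$ arcs with probability
$\exp(-\Omega(M^{1+1/(2g)}))$, by Chernoff's bound.  There are $O(4^M)$ such
pairs.  Hence some outcome has fewer than $M$ short cycles and at least $M$
arcs across every such pair.  Delete an arc of each short cycle.  Given $f$,
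take $c_i$ to be a most frequent color on $V_i$.
\end{proof}

\begin{proof}[Proof of the exponential case of Theorem~\ref{thm:main}]
Put $n=\lfloor p/4\rfloor$ and take $T$ from Lemma~\ref{lem:biclique}.  Apply
Lemma~\ref{lem:girth} with $r=2n$, $q=|V(T)|^2$, and $g$ at least the order of
every member of $\cF$.  Partition $D$ according to the two halves of
$\tourn{2n}$.  Then $L(D)\to L_{2n}$ and $J(D)\to J_n$.  So $L(D)$ and $J(D)$
are acyclic and their directed paths have at most $4n\le p$ vertices.  Both
have underlying girth greater than $g$.

Suppose that $\psi\colon L(D)\to T$.  Color $v\in V(D)$ by the arc
$(\psi(x_v),\psi(y_v))$.  Sending $(x_i,y_i)$ to the color $c_i$ of
Lemma~\ref{lem:girth} gives $L_{2n}\to T$, a contradiction.  Suppose next that
$\psi\colon J(D)\to T$, and color $v$ by $\psi(v)$.  For $i<j$ there is then a
$2$-path from $c_i$ to $c_j$ if $i,j$ are in the same half, and an arc
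otherwise.  This gives $J_n\to T$, again a contradiction.  Both $L(D)$ and
$J(D)$ thus have compressibility greater than $2^{n/2}\ge2^{p/8-1}$.

A member of $\cF$ contained in $L(D)$ is a forest by the choice of $g$, and so
is a ladder forest by Lemma~\ref{lem:forests}.  Likewise, a member contained
in $J(D)$ is a join forest.  If $\cF$ lacks either kind, one of the two graphs
is $\cF$-free.  The upper bound is~\eqref{eq:trivial}.
\end{proof}

\section{Quantitative bounds for degenerate graphs}\label{sec:embedding}

We first pass to a subtournament with no large almost one-way pair.  This
step goes back to Erd\H{o}s and Hajnal~\cite{EH} and also underlies the greedy
embeddings of~\cite{FHW}.  In that subtournament almost all $d$-tuples have
common neighbors of every kind.  Since $G$ may be arbitrarily large, we need
this for all $d$-tuples, and we obtain it by sampling.

Put $\eta=1/(4p)$.  A vertex \emph{splits} a set $B$ if it has at least
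$\eta|B|$ in-neighbors and at least $\eta|B|$ out-neighbors in $B$.

\begin{lemma}\label{lem:split}
Let $0<\beta<1$, and let $T$ be a $\tourn p$-free tournament of order at least
$\beta^{-1}(2/\beta)^{\lceil\log p\rceil}$.  There is a nonempty
$W\subseteq V(T)$ such that each $B\subseteq W$ with $|B|\ge4\beta|W|$ is
split by all but at most $2\beta|W|$ vertices of $W$.
\end{lemma}

\begin{proof}
Call disjoint sets $P,R\subseteq W$ a \emph{one-way pair} in $W$ if both have
order at least $\beta|W|$, and either every vertex of $P$ has at most
$2\eta|R|$ in-neighbors in $R$, or every vertex of $P$ has at most $2\eta|R|$
out-neighbors in $R$.

Suppose that every set of order at least $\beta^{-1}$ has a one-way pair.  We
show by induction on $j\le\lceil\log p\rceil$ that every set of order at least
$\beta^{-1}(2/\beta)^j$ contains $\tourn{2^j}$.  This is clear for $j=0$.  For
$j\ge1$, take a one-way pair $P,R$ in the set and a copy of $\tourn{2^{j-1}}$
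in $P$.  Delete from $R$ the neighbors of this copy in the rare direction.  At
most $2\eta p|R|=|R|/2$ vertices are lost, so the remainder contains another
copy of $\tourn{2^{j-1}}$.  Together the copies form $\tourn{2^j}$.  For
$j=\lceil\log p\rceil$ this contradicts the hypothesis on $T$.

Hence some $W$ with $|W|\ge\beta^{-1}$ has no one-way pair.  Let
$|B|\ge4\beta|W|$, and suppose that more than $2\beta|W|$ vertices of $W$ fail
to split $B$.  Choose a set $P$ of $\lceil\beta|W|\rceil\le|B|/2$ of them that
fail in the same direction.  Then $P$ and $B\setminus P$ form a one-way pair,
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Set
\[
  m=\bigl\lceil C(t+\log p)\eta^{-d}\bigr\rceil,
  \qquad M=2^tpm,
  \qquad \beta=\frac{\eta^{t+d}}{2^{t+d+2}(M+1)^d},
\]
where $C$ depends only on $d$ and is large enough that
\begin{equation}\label{eq:m}
  2^d(M+1)^{d+1}\exp\bigl(-\eta^d(m-d)\bigr)<\tfrac12.
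\end{equation}
Then $\log(1/\beta)=O_d((t+1)\log p)$.  Assume that $T$ is $\tourn p$-free.
For a suitable $C_d$, Lemma~\ref{lem:split} applies and gives a set $W$.

A sequence $u_1,\ldots,u_j$ of vertices of $W$ has $2^j$ \emph{cells}, one for
each way of prescribing the directions of the arcs between a vertex of $W$ and
$u_1,\ldots,u_j$.  Call the sequence \emph{good} if each $u_i$ splits every
cell of $u_1,\ldots,u_{i-1}$.  The cells of a good sequence of length $j$ have
order at least $\eta^j|W|$.  Since $\eta^{t+d}\ge4\beta$, a good sequence of
length less than $t+d$ is extended to a good sequence by all but at most
\begin{equation}\label{eq:bad}
  2^{t+d}\beta|W|\le\frac{\eta^t|W|}{4(M+1)^d}
\end{equation}
vertices of $W$.  In particular, the extension can be chosen in any prescribed
cell.  We may therefore map $A$ onto a good sequence $a_1,\ldots,a_t$ so that
all arcs of $G[A]$ are preserved.

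A \emph{label} is a pair $(Z,i)$, where $Z$ is a cell of $a_1,\ldots,a_t$ and
$i\in[p]$.  For each label $(Z,i)$, sample $m$ vertices uniformly from $Z$,
all independently.  Index the samples as $z_1,\ldots,z_M$.  We claim that,
with positive probability, the following holds.
\begin{itemize}
\item[$(*)$] Given a label, at most $d$ distinct indices $i_1,\ldots,i_j$, and
a direction for each of them, some sample with that label is joined to
$z_{i_1},\ldots,z_{i_j}$ in the given directions.
\end{itemize}
There are at most $(M+1)^d$ such index sequences, including the empty one.
By~\eqref{eq:bad}, the probability that
$a_1,\ldots,a_t,z_{i_1},\ldots,z_{i_j}$ first ceases to be good at its last
term is at most $1/(4(M+1)^d)$.  So all these sequences are good with
probability at least $3/4$.  Now fix the data in $(*)$, and condition on
values of $z_{i_1},\ldots,z_{i_j}$ for which the sequence is good.  At least
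$m-d$ other samples have the given label, and each has the required arcs with
probability at least $\eta^d$.  There are at most $M$ labels, so
by~\eqref{eq:m} the probability that $(*)$ fails for some good sequence is
less than $1/2$.  This proves the claim.

Fix samples satisfying $(*)$.  Give each $v\in V(G)\setminus A$ a label
$(Z,h(v))$, where $h$ is the rank in $G-A$ and $Z$ is a cell consistent with
the arcs between $v$ and $A$.  Order $V(G)\setminus A$ so that each vertex has
at most $d$ earlier neighbors.  In this order, assign to each $v$ an index with
its label.  An in-neighbor and an out-neighbor of $v$ have different ranks,
hence different indices.  The earlier neighbors therefore prescribe consistent
directions on at most $d$ indices, and $(*)$ supplies an index for $v$ that
respects them.  Sending each vertex to its sample completes a homomorphism
$G\to T$.
\end{proof}

\section{Forbidden ladder and join forests}\label{sec:structure}

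Let $F_1$ be a ladder forest and $F_2$ a join forest.  By
Lemma~\ref{lem:forests}, there are oriented forests $D_1,D_2$ with
$F_1\subseteq L(D_1)$ and $F_2\subseteq J(D_2)$.  Let $k$ be the larger of the
orders of $L(D_1)$ and $J(D_2)$.  Throughout the next three lemmas, $H$ is an
$\{F_1,F_2\}$-free acyclic oriented graph with $p(H)\le p$, where $p\ge2$.
Implied constants depend only on $k$.

A set $Z\subseteq V(H)$ is \emph{out-thin} if for each $v\in Z$ there is a set
$S(v)$ of at most $2k$ vertices other than $v$ such that
\[
  v\to m\to w\ \text{ and }\ w\in Z
  \quad\Longrightarrow\quad
  m\in S(v)\ \text{ or }\ w\in S(v).
\]
The middle vertex $m$ may lie anywhere in $H$.  \emph{In-thin} sets are
defined in the same way using paths $w\to m\to v$.

\begin{lemma}\label{lem:join}
There is a set $X\subseteq V(H)$ such that $U(H-X)$ is $4k$-degenerate and
$X$ has a partition into at most $4(k+1)$ classes, each out-thin or in-thin.
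\end{lemma}

\begin{proof}
Call $v$ \emph{$Z$-rich} if it is the start of $k$ two-arc directed paths that
end in $Z$ and pairwise meet only in $v$, and also the end of $k$ such paths
that start in $Z$.  Put $B_0=C_0=V(H)$ and
\[
\begin{aligned}
  B_{i+1}&=\{v\in B_i:v\text{ is $B_i$-rich and }|N^+(v)\cap C_i|\ge k\},\\
  C_{i+1}&=\{v\in C_i:v\text{ is $C_i$-rich and }|N^-(v)\cap B_i|\ge k\}.
\end{aligned}
\]
Suppose that $B_{k+1}\cup C_{k+1}$ is nonempty.  Then $B_k$ and $C_k$ both
have at least $k$ vertices, and we can embed $J(D_2)$ as follows.  Let $(B,C)$
be the partition of $D_2$, and root each component of $D_2$.  Working away
from the roots, put a vertex at depth $j$ in $B_{k-j}$ if it belongs to $B$
and in $C_{k-j}$ if it belongs to $C$.  At each step we need a root, an arc,
or a $2$-path.  There are $k$ choices whose new vertices are pairwise
disjoint, and fewer than $k$ vertices have been used, so one choice is
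available.  This gives a copy of $F_2$.  Hence
$B_{k+1}=C_{k+1}=\emptyset$.

Let $b(v)$ and $c(v)$ be the largest indices with $v\in B_{b(v)}$ and
$v\in C_{c(v)}$.  Let $X$ consist of the vertices $v$ that are not
$B_{b(v)}$-rich or not $C_{c(v)}$-rich.  For each $v\in X$ choose one such
failure, and classify $v$ by the set involved and by the direction in which
paths are lacking.  There are at most $4(k+1)$ classes, and each is contained
in the set that defines it.  Let $S(v)$ consist of the vertices other than $v$
on a maximal family of the relevant paths pairwise meeting only in $v$.  By
maximality, each class is out-thin or in-thin.

A vertex $v\notin X$ has fewer than $k$ out-neighbors in $C_{b(v)}$ and fewer
than $k$ in-neighbors in $B_{c(v)}$.  Charge an arc $uv$ of $H-X$ to $u$ if
$c(v)\ge b(u)$, and to $v$ otherwise.  In the first case $v\in C_{b(u)}$, and
in the second $u\in B_{c(v)}$.  Each vertex is therefore charged fewer than
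$2k$ times, and every subgraph of $U(H-X)$ has average degree less than $4k$.
\end{proof}

We say that an arc $xy$ \emph{precedes} an arc $x'y'$ if $y\to x'$.

\begin{lemma}\label{lem:ladder}
Each arc $e$ of $H$ can be given one of $2(k+1)$ types and a set $S(e)$ of at
most $2k$ vertices so that the following holds.  If $e$ precedes $e'$ and they
have the same type, then $S(e)$ contains an end of $e'$ or $S(e')$ contains an
end of $e$.
\end{lemma}

\begin{proof}
Let $E_0$ be the arc set of $H$.  Let $E_{i+1}$ consist of the arcs of $E_i$
that precede $k$ pairwise vertex-disjoint arcs of $E_i$ and are also preceded
by $k$ such arcs.  Suppose that $E_{k+1}\ne\emptyset$, so that $E_k$ has $k$
disjoint arcs.  As in the previous proof, root the components of $D_1$ and
greedily map its vertices to disjoint arcs of $H$, using $E_{k-j}$ at depth
$j$, so that each arc of $D_1$ becomes a precedence.  This gives a copy of
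$L(D_1)$, and hence of $F_1$.  Thus $E_{k+1}=\emptyset$.

The type of $e\in E_i\setminus E_{i+1}$ consists of $i$ and one of the two
conditions that $e$ fails.  Let $S(e)$ be the vertex set of a maximal family
of disjoint arcs of the kind required by that condition.  Maximality gives the
conclusion.
\end{proof}

The next lemma collapses the thin classes.  The final step of its proof, which
hashes the ranks, is in the spirit of Linial's color reduction~\cite{Linial}.

\begin{lemma}\label{lem:collapse}
The set $X$ of Lemma~\ref{lem:join} has a coloring with $O(\log p)$ colors
such that identifying each color class to one vertex turns $H$ into an
oriented graph.
\end{lemma}

\begin{proof}
For $v\in X$, let $K(v)$ be the union of $S(v)$ and the sets $S(e)$, over all
arcs $e$ between $v$ and a vertex of $S(v)$.  Put $S(v)=K(v)=\emptyset$ for
$v\notin X$.  Then $|K(v)|\le\kappa:=2k+4k^2$.  Write
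\[
  K^2(v)=K(v)\cup\bigcup_{u\in K(v)}K(u).
\]
Choose a coloring $c_0$ of $V(H)$ with $O(1)$ colors such that
\begin{enumerate}
\item[(i)] adjacent vertices have different colors;
\item[(ii)] the color of a vertex determines whether it lies in $X$ and, if
so, its class;
\item[(iii)] $c_0(u)\ne c_0(v)$ whenever $u\in K^2(v)\setminus\{v\}$.
\end{enumerate}
Burr's theorem provides~(i).  For~(iii), a digraph of maximum outdegree
$\kappa+\kappa^2$ has a $2(\kappa+\kappa^2)$-degenerate underlying graph.

For $v\in X$ and a neighbor $m\in S(v)$ of $v$, let the \emph{record} $r(v,m)$
list the direction of the arc between $v$ and $m$, the type of that arc, the
color $c_0(m)$, and whether $v\in S(m)$.  There are $O(1)$ possible records.

Consider a path $v\to m\to w$ with $v,w\in X$ and $c_0(v)=c_0(w)$.  We treat
the case in which their common class is out-thin.  The in-thin case is
symmetric, here and below.  By~(iii), $w\notin S(v)$, and so $m\in S(v)$.
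Suppose that $w$ has a neighbor $m'\in S(w)$ with $r(w,m')=r(v,m)$.  Then
\[
  v\to m\to w\to m',
\]
so the arc $vm$ precedes the arc $wm'$, and these arcs have the same type.  By
Lemma~\ref{lem:ladder}, either $K(v)$ meets $\{w,m'\}$ or $K(w)$ meets
$\{v,m\}$.  Using~(iii) again, we obtain
\begin{equation}\label{eq:key}
  m'\in K(v)\qquad\text{or}\qquad m\in K(w).
\end{equation}
We apply this twice.

\smallskip
\emph{Paths inside $X$.}  For $v\in X$, let $c_1(v)$ consist of $c_0(v)$ and
the set of all records $r(v,m)$.  This uses $O(1)$ colors.  Suppose that the
path above has $c_1(v)=c_1(w)$ and $m\in X$.  Then $m'$ exists.  The distinct
vertices $m,m'$ have the same color under $c_0$, so they belong to the same
class of $X$, and $m'\notin S(m)$ and $m\notin S(m')$.  Apply the thinness of
their class to the path $m\to w\to m'$.  If the class is out-thin, then
$w\in S(m)$, so $w\in K^2(v)$.  If it is in-thin, then $w\in S(m')$, and the
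equality of the records gives $v\in S(m)$.  In that case~\eqref{eq:key} gives
$w\in K^2(v)$ or $v\in K^2(w)$.  Each outcome contradicts~(iii).

Thus $c_1$ separates vertices that are linked in $H[X]$.  By
Lemma~\ref{lem:oriented}, $H[X]$ has an oriented coloring $c_1^*$ with $O(1)$
colors.

\smallskip
\emph{Paths with an arbitrary middle vertex.}  There is a family of
$O(\log p)$ maps $[p]\to[\kappa]$ such that every subset of $[p]$ of order at
most $\kappa$ is mapped injectively by one of them.  Indeed, there are at most
$p^\kappa$ nonempty such subsets, and a random map is injective on a given one
with probability at least $\kappa!/\kappa^\kappa$.  For $v\in X$, choose a
member $\varphi_v$ of the family that is injective on the set of ranks
$h(K(v))$.  Let $c_2(v)$ consist of $c_0(v)$, the map $\varphi_v$, and the set
\[
  \bigl\{\bigl(r(v,m),\varphi_v(h(m))\bigr):
  m\in S(v)\text{ is a neighbor of }v\bigr\}.
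\]
This uses $O(\log p)$ colors.  Suppose that the path $v\to m\to w$ has
$c_2(v)=c_2(w)$, and write $\varphi=\varphi_v=\varphi_w$.  Then $m'$ can be
chosen with $\varphi(h(m'))=\varphi(h(m))$.  By~\eqref{eq:key}, one of $K(v)$
and $K(w)$ contains both $m$ and $m'$.  Hence $h(m)=h(m')$, which is
impossible because $m\to w\to m'$.  So no $2$-path of $H$ joins two vertices
of $X$ having the same color under $c_2$.

\smallskip
Now identify the color classes of $(c_1^*,c_2)$.  No loop arises, by~(i).
Opposite arcs between two classes are excluded by $c_1^*$.  Opposite arcs
between a class and a vertex outside $X$ are excluded by $c_2$.
\end{proof}

\begin{proof}[Proof of the quasi-polynomial case of Theorem~\ref{thm:main}]
Take $F_1,F_2\in\cF$, and let $H$ be $\cF$-free and acyclic with $p(H)\le p$.
Let $G$ be the oriented graph produced by Lemma~\ref{lem:collapse}, and let
$A$ be the image of $X$.  Then $H\to G$ and $|A|=O(\log p)$, and $G-A=H-X$ is
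acyclic and $4k$-degenerate.  By Theorem~\ref{thm:embedding}, every tournament
of a suitable order $2^{O(\log^3p)}$ contains $\tourn p$ or a homomorphic image
of $G$.  In either case $H$ maps to it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stars-paths}]
Every oriented star lies in some $S_n$ and so is a join forest.  By
Lemma~\ref{lem:forests}, it is a ladder forest exactly when its center has
indegree or outdegree at most one.

By the same lemma, an oriented path is a ladder forest exactly when its
vertices of outdegree two lie on one side of its bipartition and its vertices
of indegree two lie on the other.  This says that all internal blocks are odd.
Such a path is also a join forest.  Put the vertices of outdegree two in $B$
and those of indegree two in $C$.  Read each internal block as an arc from $B$
to $C$ followed by subdivided arcs inside $C$.  Read each end block, extended
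by one arc if necessary, as a sequence of subdivided arcs inside one part.
Theorem~\ref{thm:main} now gives both assertions.
\end{proof}

\section{Obstructions to polynomial bounds}\label{sec:polynomial}

Let $W_m$ have vertices $v_1,\ldots,v_m$ and, for all $i<j<l$, a further vertex
$w_{ijl}$ with arcs
\[
  v_i\to w_{ijl},\qquad w_{ijl}\to v_j,\qquad w_{ijl}\to v_l.
\]
This graph is acyclic and $3$-degenerate, and $p(W_m)\le2m$.  It was
introduced in~\cite{BMSW}, where its oriented Ramsey number is shown to be
superpolynomial.  We need the corresponding statement for maps that need not
be injective.

\begin{lemma}\label{lem:W}
We have $\tau(W_{n^2})\ge2^{\Omega(\log^2n/\log\log n)}$.
\end{lemma}

\begin{proof}
By~\cite{ErdosMoser}, there is a $\tourn s$-free tournament $R$ on $n$ vertices
with $s=O(\log n)$.  For a tournament $T$, let $R[T]$ be obtained by
substituting a copy of $T$, called a fiber, for each vertex of $R$.  We claim
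that if $m\ge2n$ and $W_m\to R[T]$, then $W_{m'}\to T$ for some
$m'\ge m/(2s)$.

For $r\in V(R)$, let $I_r$ be the set of indices $i$ for which $v_i$ is mapped
to the fiber of $r$.  If $i<j$ lie in $I_r$, then every $w_{ijl}$ is mapped to
that fiber too, since it lies on a $2$-path from $v_i$ to $v_j$.  It follows
that $r\to r'$ whenever $r'\ne r$ and $I_{r'}$ contains an index $l>j$.  So the
vertices $r$ with $|I_r|\ge2$, ordered by the second smallest element of $I_r$,
form a transitive tournament.  There are fewer than $s$ of them, and their
index sets cover at least $m-n\ge m/2$ indices.  The largest of these sets
spans a copy of $W_{m'}$, with $m'\ge m/(2s)$, that is mapped into one fiber.
This proves the claim.

Let $R^0$ be a single vertex and $R^{j+1}=R[R^j]$.  Take
$j=\lfloor\log(n/2)/\log(2s)\rfloor$.  If $W_{n^2}\to R^j$, then $j$
applications of the claim give $W_m\to R^0$ for some $m\ge2n$, which is absurd.
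Hence $\tau(W_{n^2})>n^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
(1) By Theorem~\ref{thm:main}, we may assume that $F$ is a ladder forest.  By
Lemma~\ref{lem:W}, we may also assume that, for large $m$, it is contained in
$W_m$ and in the reverse of $W_m$.  Consider a component of $F$, with the
bipartition $(X,Y)$ of Lemma~\ref{lem:forests}.  From the embedding in $W_m$,
one of the two sides has indegrees at most one and outdegrees at most two.  If
that side is $X$, the component is an out-tree that branches only in $Y$, and
so is an even arborescence.  From the embedding in the reverse of $W_m$, one
side has indegrees at most two and outdegrees at most one.  If that side is
$Y$, the component is again an even arborescence.  In the remaining case it is
narrow.

(2) Suppose that $Q$ exists.  Acyclic orientations of graphs of large girth
and chromatic number show that $F$ is a forest.  Both $L_n$ and $S_n$ have $n$
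pairwise linked vertices, so both contain $F$ once $n>|V(Q)|$.  Each component
of $F$ therefore has a bipartition $(X,Y)$ as in Lemma~\ref{lem:forests}, one
side of which has all in- and outdegrees at most one.  As above, it is an even
arborescence.

For the converse, it suffices to find oriented colorings with a bounded number
of colors, since finitely many oriented graphs lie in a common tournament.
First let $F$ be a single even arborescence, by symmetry an out-tree.  It is
contained in a graph $F'$ obtained from an out-tree by subdividing each arc
once.  Put $k=|V(F')|$ and let $H$ be $F$-free.  Let $V_0=V(H)$, and let
$V_{i+1}$ consist of the vertices of $V_i$ that start $k$ otherwise disjoint
$2$-paths ending in $V_i$.  Greedy embedding of $F'$ shows that
$V_k=\emptyset$.  So $V(H)$ is partitioned into the $k$ out-thin classes
$V_i\setminus V_{i+1}$.

Choose $c_0$ satisfying (i)--(iii) in the proof of Lemma~\ref{lem:collapse},
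now with $X=V(H)$ and $K(v)=S(v)$.  Let $c_1(v)$ consist of $c_0(v)$ and
$c_0(N^+(v)\cap S(v))$.  Suppose that $v\to m\to w$ and $c_1(v)=c_1(w)$.  Then
$m\in S(v)$, so $w$ has an out-neighbor $m'$ with $c_0(m')=c_0(m)$.  Thinness
applied to $m\to w\to m'$ gives $w\in S(m)\subseteq K^2(v)$, contrary to~(iii).
Lemma~\ref{lem:oriented} now gives the required coloring.

If $F$ has several components, choose disjoint copies of them in $H$ one after
another until this is impossible.  We obtain a set $P$ of fewer than $|V(F)|$
vertices such that $H-P$ omits some component of $F$.  Take a bounded oriented
coloring of $H-P$, refine it by recording the arcs between each vertex and
$P$, and give every vertex of $P$ a color of its own.  The result is a bounded
oriented coloring of $H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:antidirected}]
An antidirected arborescence is a star, and an antidirected narrow tree is a
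path.  The lower bound thus follows from Theorem~\ref{thm:polynomial}.

Put $k=|V(F)|$.  In an oriented graph of average degree greater than $8k$, some
vertex bipartition has at least a quarter of the arcs going from its first
side to its second.  These arcs contain a subgraph of minimum degree at least
$k$, in which $F$ embeds greedily.  Hence $F$-free graphs are
$8k$-degenerate, and Theorem~\ref{thm:embedding} applies with $t=0$.
\end{proof}

\section{Concluding remarks}

Neither construction can be dropped from Theorem~\ref{thm:main}.  The star
whose center has indegree and outdegree two is a join forest but not a ladder
forest.  In the other direction, consider the tree with arcs
\[
  u\to v\to w,\qquad u\to a,\qquad b\to v,\qquad w\to c,\qquad w\to d.
\]
It is a ladder forest, with $Y=\{u,w,b\}$.  In a copy inside $J_n$, the degrees
would force $u,v,w$ to be branch vertices, but the branch vertices span no
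$2$-path.

The exponent $\log^3p$ comes from the $O(\log p)$ colors in
Lemma~\ref{lem:collapse}.  Thin classes can require that many colors: the
subdividing vertices of $S_n$ form an out-thin set, and their linked pairs form
the shift graph, whose chromatic number is $\lceil\log n\rceil$.  We do not
know whether the first bound of Theorem~\ref{thm:main} can nevertheless be
improved to $2^{O(\log^2p)}$.  Corollary~\ref{cor:antidirected} shows that
little more could be hoped for.

The question of polynomial bounds is now restricted to forests that are both
ladder forests and join forests, and whose components are even arborescences
or narrow trees.  Out-stars are even arborescences, so this still includes the
bounded-outdegree problem of~\cite{GJKNS}.  Among narrow trees, the
antidirected paths on at least five vertices are a natural next case.

\end{document}
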